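\documentclass[pra,amssymb]{revtex4}
\usepackage{amsmath,amsbsy}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bfe}{\boldsymbol e}
\newcommand{\bl}{\boldsymbol \ell}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\rmSU}{{\rm SU}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Optimal telecloning in a noisy environment with arbitrary entangled resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We optimize the $1\to m$ telecloning of coherent states over all entangled
resources, Gaussian or not, for any number of receivers and arbitrary losses
and thermal noise in each channel. There is a sharp threshold. If the
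transmissivities towards the sender and the receivers obey
$\gamma_0\sum_j\gamma_j^{-1}\le1$, the coherent states of $\rmSU(m,1)$ are
optimal for all the clones at once. Otherwise they are outperformed by their own
superpositions, and the whole asymmetric trade-off is given exactly by a growth
rate of products of explicit $m\times m$ matrices. We evaluate this rate in closed
form up to an explicit remainder of order $m^{-2}$. In the absence of noise the
result is the limit for all cloning machines. The best single-clone fidelity is
then $\frac12+\frac{E-1}{2m}+O(m^{-2})$, where $E=1.6066\ldots$ is the
Erd\H{o}s--Borwein constant, so that the margin over the classical value is
asymptotically $21\%$ larger than for the Gaussian fidelity $m/(2m-1)$.
We finally optimize the position of the source. Gaussian resources are
globally optimal if and only if the total transmissivity does not exceed $1/m$.
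\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
A basic task of a quantum network is to deliver an unknown state to several
distant users. Since perfect copies are forbidden, each user can only receive an
approximation. Telecloning \cite{murao} produces these approximations from a
shared entangled state, one measurement and a classical broadcast. With
continuous variables it uses the same measurement and displacements as
teleportation \cite{BK,vLB}, and it has been demonstrated with light
\cite{koike}. The entangled modes reach their destinations through lossy and noisy
channels. One would therefore like to know which state the source should emit,
where the source should stand, and how good the clones can be.

For Gaussian resources these questions are well studied. The best symmetric
Gaussian $1\to m$ cloner of coherent states has fidelity $m/(2m-1)$ \cite{CI},
and van Loock and Braunstein realized it by telecloning \cite{vLB}. Ferraro and
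Paris \cite{FP} used the coherent states of $\rmSU(m,1)$ to obtain a fully
asymmetric trade-off, which Fiur\'a\v{s}ek and Cerf later proved optimal among
Gaussian cloners \cite{FC}. Reference \cite{FP} also optimizes the energy of the
state and, following an idea of Ref.~\cite{welsch}, the position of the source.
It shows that the value $m/(2m-1)$ survives pure losses down to a total
transmissivity $1/m$.

Much less is known without the Gaussian restriction. The closest work is that of
Cerf, Kr\"uger, Navez, Werner and Wolf \cite{CKNWW}. They reduced noiseless
cloning to the norm of a sum of Gaussian operators and observed that such a sum
generally has non-Gaussian eigenvectors. For $m=2$ they found the value $0.6826$ by numerical
power iteration, in agreement with an extrapolation from spin systems
\cite{DKW}. For infinitely many clones the optimum is the classical value
$\frac12$ \cite{CKNWW,hammerer}. In telecloning, the non-Gaussian resources
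examined by Das {\em et al.} \cite{das} did not exceed $2/3$. The recent results
on cloning of Gaussian families in Ref.~\cite{heras} concern the joint state of
the clones, which is a different figure of merit. To our knowledge, the optimal
single-clone fidelity has not been determined for any finite $m\ge3$, nor has its
rate of approach to $\frac12$, and the optimum over all resources in a noisy
network is not known for any $m\ge2$.

In this work we treat these problems together. Section \ref{s:tlc} associates a
fidelity operator with each receiver. In Sec.~\ref{s:SU} we show that each of
these operators sends a coherent state of $\rmSU(m,1)$ to a multiple of another
one. This observation turns the search over all states of $m+1$ modes into a problem about
$m\times m$ matrices with nonnegative entries. In Sec.~\ref{s:opt} we derive
from it the optimal fidelities, resources that approach them, and the exact
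condition for Gaussian optimality. We also obtain a closed form for many
receivers. In particular, the best fidelity $F_m$ of any symmetric $1\to m$
cloner of coherent states satisfies, for every $m\ge2$,
\begin{equation}\label{main}
\frac12+\frac{E-1}{2m}\le F_m\le\frac12+\frac{E-1}{2m}+\frac{5}{4m^2}\,,
\qquad E=\sum_{n=1}^\infty\frac1{2^n-1}\,.
\end{equation}
The position of the source is optimized in Sec.~\ref{s:loc}, and
Sec.~\ref{s:concl} collects the conclusions.

In the noisy case we keep the measurement and the unit-gain displacements of
Ref.~\cite{FP}, and optimality refers to the choice of the resource and of its
position. In the noiseless case our upper bounds hold for every quantum channel.

\section{Telecloning with an arbitrary resource}\label{s:tlc}
A source emits modes $a_0,a_1,\dots,a_m$, with $m\ge2$, in an arbitrary state
$\varrho$. Mode $a_k$ crosses a channel with transmissivity
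$\gamma_k=e^{-\tau_k}\in(0,1]$ and $\mu_k$ thermal photons, and we call $a_k'$
the outgoing mode. The sender performs double-homodyne detection on $a_0'$ and on
the input mode $b$. Receiver $j$ then displaces $a_j'$ according to the outcome
and obtains the mode $b+a_j'-a_0'^\dag$ (the sign of $a_0$ is a convention). As in
Ref.~\cite{FP}, imperfect detection adds $\Delta/2$ thermal photons to each
clone. We call the network {\em ideal} if all $\gamma_k=1$ and $\Delta=0$.

Let $W_j=\sqrt{\gamma_j}\,a_j-\sqrt{\gamma_0}\,a_0^\dag$. The input, the
resource and the environments are independent, so the characteristic function of
clone $j$ factorizes \cite{marian}:
\begin{equation}
\chi_j(\beta)=\chi_{\rm in}(\beta)\,
e^{-\left[\frac\Delta2+(\mu_0+\frac12)(1-\gamma_0)+(\mu_j+\frac12)(1-\gamma_j)\right]|\beta|^2}\,
\Tr\big[\varrho\,e^{\beta W_j^\dag-\beta^*W_j}\big].
\end{equation}
The fidelity is $F_j=\pi^{-1}\int d^2\beta\,\chi_{\rm in}(-\beta)\chi_j(\beta)$,
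and $\chi_{\rm in}(-\beta)\chi_{\rm in}(\beta)=e^{-|\beta|^2}$ for every coherent
input. Hence $F_j=\Tr[\varrho A_j]$ for all amplitudes, where
\begin{align}
A_j&=\int\frac{d^2\beta}{\pi}\,e^{-K_j|\beta|^2}\,e^{\beta W_j^\dag-\beta^*W_j},
\qquad K_j=\kappa_j-\frac{\gamma_0+\gamma_j}2\,,\label{A}\\
\kappa_j&=2+\frac\Delta2+\mu_0(1-\gamma_0)+\mu_j(1-\gamma_j)\ \ge2\,.\label{kappa}
\end{align}
Since resources can be mixed, the attainable vectors $(F_1,\dots,F_m)$ form a
convex set. For weights $w_j\ge0$ with $\sum_jw_j=1$ we define
\begin{equation}\label{Lambda}
H=\sum_{j=1}^mw_jA_j\,,\qquad
\Lambda(\bw)=\sup_\varrho\sum_{j=1}^mw_jF_j\,.
\end{equation}
By convexity, a list of target fidelities can be met with arbitrary accuracy
exactly when its weighted mean is at most $\Lambda(\bw)$ for every $\bw$. Thus
$\Lambda$ contains the entire trade-off. Two properties of $A_j$ will be needed
to compute it.

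The first is its spectrum. One has $[W_j,W_k^\dag]=\gamma_j\delta_{jk}-\gamma_0$.
If $\gamma_j\ne\gamma_0$, either $W_j$ (for $\gamma_j>\gamma_0$) or $W_j^\dag$
(for $\gamma_j<\gamma_0$) is proportional to an annihilation operator $c_j$.
Then \refeq{A} is the Weyl expansion of a multiple of a thermal state of $c_j$,
\begin{equation}\label{spec}
A_j=\frac1{\kappa_j-\min(\gamma_0,\gamma_j)}
\left[\frac{\kappa_j-\max(\gamma_0,\gamma_j)}{\kappa_j-\min(\gamma_0,\gamma_j)}\right]^{c_j^\dag c_j}.
\end{equation}
If $\gamma_j=\gamma_0$, the two quadratures of $W_j$ commute, and
$A_j=K_j^{-1}\exp(-W_j^\dag W_j/K_j)$ has no eigenvectors. In all cases $A_j$ is
bounded, positive and injective. Therefore $\Lambda(\bw)=\|H\|$, and each clone
obeys the single-receiver bound
\begin{equation}\label{single}
F_j\le\|A_j\|=\frac1{\kappa_j-\min(\gamma_0,\gamma_j)}\,.
\end{equation}

The second property is that {\em $A_j$ maps nonnegative wave functions to
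nonnegative wave functions}. To see this, write $a_k=(q_k+ip_k)/\sqrt2$,
$X=\sqrt{\gamma_j}q_j-\sqrt{\gamma_0}q_0$,
$P=\sqrt{\gamma_j}p_j+\sqrt{\gamma_0}p_0$ and $\beta=(\xi+i\zeta)/\sqrt2$.
The Weyl operator in \refeq{A} equals $e^{-i\xi P/2}e^{i\zeta X}e^{-i\xi P/2}$,
and integration over $\zeta$ gives
\begin{equation}\label{pos}
A_j=\frac1{\sqrt{2\pi K_j}}\int d\xi\,e^{-K_j\xi^2/2}\,
e^{-i\xi P/2}\,e^{-X^2/(2K_j)}\,e^{-i\xi P/2}.
\end{equation}
In the position representation this involves only translations and
multiplication by positive functions.

For the ideal network, {\em $\Lambda(\bw)$ bounds the worst-case fidelities of
every $1\to m$ cloning channel}. This is equivalent to the reduction of
Ref.~\cite{CKNWW}. We include a short proof, based on the familiar purification
of a Gaussian ensemble (see, {\em e.g.}, Ref.~\cite{CX}). Expanding the
projectors in Weyl operators, one checks that in the ideal case
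\begin{equation}
A_j=\int\frac{d^2\alpha}\pi\,\ket{\alpha^*}\bra{\alpha^*}_0\otimes\ket\alpha\bra\alpha_j\,.
\end{equation}
Take a channel whose $j$-th output $\sigma_j(\alpha)$ has fidelity at least $F_j$
with every input $\ket\alpha$. Apply it to the second mode of the twin beam
$\sqrt{1-\lambda^2}\sum_n\lambda^n\ket{n,n}$, send each output through a
quantum-limited amplifier of gain $\lambda^{-2}$, and call the result $\varrho$.
Projection of the first mode of the twin beam on $\ket{\alpha^*}$ leaves
$\sqrt{1-\lambda^2}\,e^{-(1-\lambda^2)|\alpha|^2/2}\ket{\lambda\alpha}$. The
amplifier changes $\bra\alpha\sigma\ket\alpha$ into
$\lambda^2\bra{\lambda\alpha}\sigma\ket{\lambda\alpha}$. Consequently
\begin{equation}
\Tr[\varrho A_j]=\lambda^2\int\frac{d^2\alpha}\pi\,(1-\lambda^2)\,e^{-(1-\lambda^2)|\alpha|^2}
\bra{\lambda\alpha}\sigma_j(\lambda\alpha)\ket{\lambda\alpha}\ge\lambda^2F_j\,,
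\end{equation}
and $\lambda\to1$ yields $\sum_jw_jF_j\le\Lambda(\bw)$.

\section{Action of the fidelity operators on ${\rm\bf SU}\boldsymbol{(m,1)}$ coherent states}\label{s:SU}
We label the unnormalized coherent states of $\rmSU(m,1)$ by a real vector $\bu$,
\begin{equation}\label{coh}
\ket\bu=\exp\Big(a_0^\dag\sum_{k=1}^mx_ka_k^\dag\Big)\ket{\boldsymbol0}\,,\qquad
x_k=\frac{u_k}{\sqrt{\gamma_0\gamma_k}}\,,\qquad
\langle\bu\ket{\bu'}=\Big(1-\sum_{k=1}^m\frac{u_ku_k'}{\gamma_0\gamma_k}\Big)^{-1}.
\end{equation}
The $x_k$ are the coefficients ${\cal C}_k$ of Ref.~\cite{FP}, and the norm is
finite when $\sum_kx_k^2<1$. The identity on which this paper rests is
\begin{equation}\label{key}
A_j\ket\bu=\frac{\ket{T_j\bu}}{\kappa_j-u_j}\,,\qquad
T_j\bu=\bu+\frac{\gamma_0-u_j}{\kappa_j-u_j}\,(\gamma_j\bfe_j-\bu)\,,
\end{equation}
where $\bfe_j$ is the $j$-th unit vector.

We prove it in the Bargmann representation, where $\ket\bu$ is the function
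$\exp(z_0\,\bx\cdot\bz)$ and a displacement acts as
$D(\alpha)\psi(z)=e^{-|\alpha|^2/2+\alpha z}\psi(z-\alpha^*)$. The Weyl operator
in \refeq{A} is $D_0(\sqrt{\gamma_0}\beta^*)D_j(\sqrt{\gamma_j}\beta)$, so that
\begin{equation}\label{barg}
(A_j\psi)(z_0,\bz)=\int\frac{d^2\beta}\pi\,
e^{-\kappa_j|\beta|^2+\sqrt{\gamma_j}\beta z_j+\sqrt{\gamma_0}\beta^*z_0}\,
\psi(z_0-\sqrt{\gamma_0}\beta,\ \bz-\sqrt{\gamma_j}\beta^*\bfe_j)\,.
\end{equation}
For $\psi=\exp(z_0\,\bx\cdot\bz)$ the total exponent is
\begin{equation}
z_0\,\bx\cdot\bz-(\kappa_j-u_j)|\beta|^2
+\beta\,(\sqrt{\gamma_j}z_j-\sqrt{\gamma_0}\,\bx\cdot\bz)
+\beta^*z_0(\sqrt{\gamma_0}-\sqrt{\gamma_j}x_j)\,.
\end{equation}
The Gaussian integral produces the factor $(\kappa_j-u_j)^{-1}$ and adds to $\bx$
the vector
$(\sqrt{\gamma_0}-\sqrt{\gamma_j}x_j)(\sqrt{\gamma_j}\bfe_j-\sqrt{\gamma_0}\bx)/(\kappa_j-u_j)$.
In terms of $\bu$, this is \refeq{key}.

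The behavior of the maps $T_j$ depends on how $\gamma_0$ compares with
\begin{equation}
\Gamma=\Big(\sum_{j=1}^m\frac1{\gamma_j}\Big)^{-1}.
\end{equation}
We say that the network is {\em above threshold} if $\gamma_0>\Gamma$, and we assume
this in the rest of the section. The set
\begin{equation}
\cP=\Big\{\bu:\ 0\le u_k<\gamma_0\,,\ \sum_{k=1}^m\frac{u_k}{\gamma_k}=1\Big\}
\end{equation}
then contains $\bu_*=\Gamma(1,\dots,1)$, and all its points label normalizable
states. Moreover, $T_j\cP\subset\cP$. Indeed, $T_j\bu$ is a convex combination
of $\bu$ and $\gamma_j\bfe_j$. It is thus nonnegative and obeys the linear
constraint, and its components with $k\ne j$ do not exceed those of $\bu$.
For the remaining component,
$\gamma_0-(T_j\bu)_j=(\gamma_0-u_j)(\kappa_j-\gamma_j)/(\kappa_j-u_j)>0$.

It follows that $H^k\ket{\bu_*}$ is a superposition, with positive coefficients,
of at most $m^k$ states labeled by points of $\cP$. By \refeq{coh} all these states
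have the same overlap $(1-\Gamma/\gamma_0)^{-1}$ with $\ket{\bu_*}$. The moments
of $H$ are therefore just the sums of the coefficients:
\begin{equation}\label{moments}
Z_k\equiv\frac{\bra{\bu_*}H^k\ket{\bu_*}}{\langle\bu_*\ket{\bu_*}}=(\cL^k1)(\bu_*)\,,\qquad
(\cL f)(\bu)=\sum_{j=1}^m\frac{w_j}{\kappa_j-u_j}\,f(T_j\bu)\,.
\end{equation}

These sums have a simple matrix form. Let $M_j$ be the $m\times m$ matrix whose
only nonzero entries are
\begin{equation}\label{M}
(M_j)_{jj}=\kappa_j-\gamma_j\,,\qquad (M_j)_{jl}=\gamma_0\,,\qquad
(M_j)_{ll}=\kappa_j-\gamma_0\qquad(l\ne j)\,.
\end{equation}
For $\bu\in\cP$ put $y_l=u_l/\gamma_l$, and let $\|\cdot\|_1$ denote the sum of
the components. Equation (\ref{key}) gives $\|M_j\by\|_1=\kappa_j-u_j$ and shows
that $T_j$ acts as $\by\mapsto M_j\by/\|M_j\by\|_1$. The successive
normalizations telescope, and we find
\begin{equation}\label{Z}
Z_k=\sum_{j_1,\dots,j_k=1}^m\frac{w_{j_1}\cdots w_{j_k}}{\|M_{j_k}\cdots M_{j_1}\by_*\|_1}\,,
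\qquad\by_*=\Big(\frac\Gamma{\gamma_1},\dots,\frac\Gamma{\gamma_m}\Big)^T.
\end{equation}

\section{Optimal telecloning in a noisy environment}\label{s:opt}
We can now state the solution of the optimization problem (\ref{Lambda}).

{\em If $\gamma_0\le\Gamma$, every resource obeys $F_j\le1/(\kappa_j-\gamma_0)$,
and a coherent state of $\rmSU(m,1)$ attains these $m$ bounds simultaneously
(in the limit of infinite energy if $\gamma_0=\Gamma$). If $\gamma_0>\Gamma$, then
\begin{equation}\label{sol}
\Lambda(\bw)=\lim_{k\to\infty}\frac{Z_{k+1}}{Z_k}=\lim_{k\to\infty}Z_k^{1/k}\,,
\end{equation}
with $Z_k$ given by \refeq{Z}. The ratios are nondecreasing, and the resource
$H^k\ket{\bu_*}$, once normalized, has weighted fidelity $Z_{2k+1}/Z_{2k}$.}

Suppose first that $\gamma_0\le\Gamma$. Since $\Gamma<\gamma_j$, the bounds are
those of \refeq{single}. The point $\gamma_0(1,\dots,1)$ is fixed by every $T_j$.
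For $\gamma_0<\Gamma$ it labels a normalizable state, which by \refeq{key}
saturates all the bounds. For $\gamma_0=\Gamma$ we take
$\bu=\lambda\gamma_0(1,\dots,1)$ with $0<\lambda<1$. Equations (\ref{coh}) and
(\ref{key}) give $F_j=[\kappa_j-2\lambda\gamma_0/(1+\lambda)]^{-1}$, and we let
$\lambda\to1$.

Suppose now that $\gamma_0>\Gamma$. The $Z_k$ are moments of a positive operator,
so $Z_k^2\le Z_{k-1}Z_{k+1}$. Their ratios thus increase to a limit
$\Lambda_*\le\|H\|$, and $Z_k\le\Lambda_*^k$. We must exclude that some other
state does better, and we do so by an argument of Perron--Frobenius type
\cite{RS}. The normalized wave function $\psi_*$ of $\ket{\bu_*}$ is a strictly
positive Gaussian, since it is obtained from a twin beam with real squeezing and $m-1$ vacua by a
rotation of $q_1,\dots,q_m$. Any bounded wave function $\psi$ of compact support
therefore satisfies $|\psi|\le C\psi_*$ for some $C$. By \refeq{pos}, $H^k$
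preserves pointwise inequalities, and so
\begin{equation}
\langle\psi,H^k\psi\rangle\le\langle|\psi|,H^k|\psi|\rangle\le C^2Z_k\le C^2\Lambda_*^k
\qquad\mbox{for all }k\,.
\end{equation}
Hence $\psi$ has no spectral weight above $\Lambda_*$. Such functions are dense,
which proves $\|H\|=\Lambda_*$. The fidelity of $H^k\ket{\bu_*}$ is read off
\refeq{moments}.

Equation (\ref{sol}) allows us to bound the optimum from both sides by
elementary inequalities. Let $f$ be a function on $\cP$ that lies between two
positive constants. Then
\begin{equation}\label{test}
\Lambda_-f\le\cL f\le\Lambda_+f\ \mbox{ on }\cP
\qquad\Longrightarrow\qquad\Lambda_-\le\Lambda(\bw)\le\Lambda_+\,.
\end{equation}
Indeed, $\cL$ preserves inequalities, so the hypothesis can be iterated, and
$(\cL^kf)(\bu_*)$ differs from $Z_k$ by a factor bounded away from zero and infinity.

We call the network {\em symmetric} if $\gamma_j=\gamma_c$ and $\kappa_j=\kappa$
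for all receivers, in which case $\Gamma=\gamma_c/m$. For equal weights the states
$H^k\ket{\bu_*}$ are invariant under permutations of the receivers, so $\Lambda$
is the best fidelity $F^{\rm opt}$ common to all the clones. Above threshold it
satisfies
\begin{equation}\label{simple}
\frac1{\kappa-\gamma_c/m}<F^{\rm opt}\le\frac1\kappa+\frac{\gamma_c}{m\,\kappa\,(\kappa-\gamma_0)}\,.
\end{equation}
The left side is $Z_1$, the fidelity of the Gaussian state $\ket{\bu_*}$. It is
strictly smaller than $Z_2/Z_1=m^{-1}\sum_k[\kappa-(T_1\bu_*)_k]^{-1}$ by
convexity, because the components of $T_1\bu_*$ have mean $\gamma_c/m$ and are
not all equal. The right side follows from \refeq{test} with $f=1$, using
$(\kappa-u_j)^{-1}\le\kappa^{-1}+u_j/[\kappa(\kappa-\gamma_0)]$ and
$\sum_ju_j=\gamma_c$.

\subsection{Asymmetric cloning}\label{ss:asym}
The threshold marks exactly where Gaussian states cease to be optimal, and the
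improvement need not be paid for by any receiver. The following two statements
make the remark of Ref.~\cite{CKNWW} on non-Gaussian eigenvectors precise and extend it to noisy networks.

{\em (a) Above threshold, no Gaussian resource attains $\Lambda(\bw)$ if all the
weights are positive. (b) If a Gaussian resource saturates none of the bounds
(\ref{single}), there is a resource for which all $m$ fidelities are strictly
larger.}

We first show that a pure Gaussian eigenvector $G$ of $H$ is annihilated by $c_j$
whenever $w_j>0$. In the Bargmann representation $G$ is the exponential of a
polynomial of degree at most two, and by \refeq{barg} so is each $A_jG$.
Exponentials of polynomials are linearly independent if no two are
proportional. In the eigenvalue equation, the terms $w_jA_jG$ that are not
proportional to $G$ must then sum to zero. Each has a strictly positive
scalar product with $G$, so there are none. Thus $G$ is an eigenvector of $A_j$.
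This requires $\gamma_j\neq\gamma_0$, and by \refeq{spec} the mode $c_j$ is in a
Fock state. That state is also Gaussian, so it is the vacuum, and $G$ saturates
\refeq{single}. A mixed Gaussian state is a mixture of pure Gaussian states. If it
attains $\|H\|$, almost all of its components are eigenvectors of $H$, and the
conclusion applies to them.

To prove (a), suppose that $G$ is annihilated by $W_j$ or $W_j^\dag$ for every
$j$. The two types cannot both occur, since $[W_j,W_k^\dag]=-\gamma_0$ for
$j\ne k$. Furthermore, $YG=0$ implies $\langle G,[Y,Y^\dag]G\rangle\ge0$. If all
the $W_j^\dag$ annihilate $G$, this is contradicted by $Y=W_1^\dag-W_2^\dag$,
whose commutator is $-\gamma_1-\gamma_2$. If all the $W_j$ do, it is contradicted
by $Y=\sum_jW_j/\gamma_j$, whose commutator is $(\Gamma-\gamma_0)/\Gamma^2<0$.

To prove (b), suppose that no resource improves all the fidelities of the given
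state. The convex set of attainable vectors is then disjoint from the open
orthant of larger vectors. A separating hyperplane provides weights for which the
state attains $\Lambda(\bw)$. It therefore saturates \refeq{single} for some $j$,
contrary to the assumption.

In the ideal network the $A_j$ have no eigenvectors, so (b) applies to every
Gaussian state. Every point of the $1\to m$ trade-off surface of
Refs.~\cite{FP,FC} can thus be improved for all the clones together.

\subsection{Many receivers}\label{ss:many}
Consider a symmetric network above threshold, with arbitrary weights. Let $w_+$
and $w_-$ be the largest and the smallest weight, and put
\begin{equation}\label{S}
g=\frac{\gamma_0}\kappa\,,\qquad h=\frac{\gamma_c}\kappa\,,\qquad r=1-g\,,\qquad
Q=\sum_{j=1}^mw_j^2\,,\qquad S=\sum_{n=1}^\infty\frac{(gh)^n}{1-r^n}\,.
\end{equation}
Note that $g,h\le\frac12\le r$. We shall prove that
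\begin{equation}\label{lawW}
\big|\kappa\Lambda(\bw)-1-SQ\big|\le h\,w_+\,(5w_++4\epsilon)\,,\qquad
\epsilon=\frac{w_+-w_-}{g}\,.
\end{equation}
For equal weights this gives, uniformly in all the noise parameters,
\begin{equation}\label{law}
\left|F^{\rm opt}-\frac1\kappa\Big(1+\frac Sm\Big)\right|\le\frac5{4m^2}\,.
\end{equation}
The first term of $S$ equals $h$ and reproduces the Gaussian value in
\refeq{simple} to order $1/m$. The terms with $n\ge2$ are the non-Gaussian gain.

The proof consists in choosing a good function in \refeq{test}. In the variable
$\bt=\bu/\kappa$ the set $\cP$ is given by $0\le t_k<g$ and $\sum_kt_k=h$, and
\begin{equation}\label{Tt}
T_j\bt=\frac{r\,\bt+h(g-t_j)\bfe_j}{1-t_j}\,,\qquad
t_j'\equiv(T_j\bt)_j=gh+\frac{r(1-h)t_j}{1-t_j}\,,\qquad
\kappa\cL f=\sum_jw_j\frac{f(T_j\bt)}{1-t_j}\,.
\end{equation}
We introduce the series
\begin{equation}\label{phi}
\varphi(t)=\sum_{n=2}^\infty\frac{t^n}{1-r^n}\,,\qquad\mbox{for which}\qquad
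\varphi(t)-\varphi(rt)=\frac{t^2}{1-t}\,,\qquad S=h+\varphi(gh)\,.
\end{equation}
For $0\le t\le g$ it obeys
\begin{equation}\label{phib}
\varphi(t)\le\frac{t^2}{(1-t)(1-r^2)}\le\frac t{r(1+r)}\le\frac43\,t\,,
\end{equation}
and in particular $S\le\frac56$. We take $f=1+\Phi+V$, where
\begin{equation}
\Phi(\bt)=\sum_kw_k\varphi(t_k)\,,\qquad V(\bt)=\sum_kv_kt_k\,,\qquad
v_k=\frac{w_k-w_-}g\in[0,\epsilon]\,.
\end{equation}
Then $0\le f-1\le h(\frac43w_++\epsilon)$. From Eqs.~(\ref{Tt}) and (\ref{phi})
we obtain the exact relations
\begin{align}
\kappa\cL1&=1+hw_-+gV(\bt)+\Phi(\bt)-\Phi(r\bt)\,,\nonumber\\
\kappa\cL\Phi&=\Phi(r\bt)+\varphi(gh)\,Q+\textstyle\sum_jw_jR_j\,,\label{three}\\
\kappa\cL V&=rV(\bt)+h(Q-w_-)+\textstyle\sum_jw_jR_j'\,,\nonumber
\end{align}
with remainders
\begin{align}
R_j&=\sum_{k\ne j}w_k\left[\frac1{1-t_j}\,\varphi\Big(\frac{rt_k}{1-t_j}\Big)-\varphi(rt_k)\right]
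+w_j\left[\frac{\varphi(t_j')}{1-t_j}-\varphi(gh)\right]-w_j\varphi(rt_j)\,,\label{Rj}\\
R_j'&=(rV+ghv_j)\left[\frac1{(1-t_j)^2}-1\right]-\frac{hv_jt_j}{(1-t_j)^2}\,.\label{Rpj}
\end{align}
Adding the three relations (\ref{three}) gives
\begin{equation}\label{almost}
\kappa\cL f=(1+SQ)f+\big[R-SQ(f-1)\big]\,,\qquad R=\sum_jw_j(R_j+R_j')\,.
\end{equation}

It remains to bound $R$. Each square bracket in \refeq{Rj} is a power series in
$t_j$ with nonnegative coefficients and no constant term. It therefore lies
between zero and $t_j/g$ times its value at $t_j=g$. For the first bracket this
value is $(g/r)\varphi(t_k)+t_k^2/(1-t_k)\le\frac{14}3gt_k$. For the second it is
at most $\varphi(g)/r\le\frac83g$, because $t_j'=g$ when $t_j=g$. Using
$\sum_kt_k\le\frac12$ and \refeq{phib} we find
$-\frac43w_+t_j\le R_j\le5w_+t_j$. In \refeq{Rpj} we have
$0\le rV+ghv_j\le h\epsilon$, $(1-t_j)^{-2}-1\le6t_j$ and $(1-t_j)^{-2}\le4$, so
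that $|R_j'|\le3\epsilon t_j$. Since $\sum_jw_jt_j\le hw_+$ and $SQ\le w_+$,
\begin{equation}
-hw_+\Big(\frac83w_++4\epsilon\Big)\le R-SQ(f-1)\le hw_+(5w_++3\epsilon)\,.
\end{equation}
As $f\ge1$, Eqs.~(\ref{almost}) and (\ref{test}) now give \refeq{lawW}.

\subsection{The limit for all cloning machines}\label{ss:ideal}
The ideal network has $\kappa=2$ and $\Gamma=1/m<\gamma_0$. By
Sec.~\ref{s:tlc}, its optimum is that of all $1\to m$ cloners. Here
$g=h=r=\frac12$, and
\begin{equation}
S=\sum_{n=1}^\infty\frac1{2^n(2^n-1)}=\sum_{n=1}^\infty\Big(\frac1{2^n-1}-\frac1{2^n}\Big)=E-1\,,
\end{equation}
where $E$ is the Erd\H{o}s--Borwein constant \cite{erdos}. Equation
(\ref{lawW}) yields the asymmetric law
\begin{equation}
\Big|\Lambda(\bw)-\frac12-\frac{E-1}2\sum_{j=1}^mw_j^2\Big|\le\frac{13}4\,w_+^2\,,
\end{equation}
and \refeq{law} yields the upper bound in \refeq{main}. For small $m$ the bound
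$F_m\le(m+1)/(2m)$, which follows from \refeq{simple}, is stronger.

The lower bound in \refeq{main} has no remainder. To obtain it we show that
$R\ge SQ(f-1)$ in \refeq{almost}. For equal weights $V$ and $R_j'$ vanish. After
dropping the first sum in \refeq{Rj}, it is enough to prove that
\begin{equation}\label{need}
\frac{\varphi(t')}{1-t}-\varphi\Big(\frac14\Big)-\varphi\Big(\frac t2\Big)\ge S\varphi(t)\,,
\qquad t'=\frac1{4(1-t)}\,,\qquad0<t\le\frac12\,.
\end{equation}
For $n\ge2$ one has $(1-t)^{-1}-(1-t)^n\ge3t$. Together with $t'\ge t$ and
$t(1-t)^2\le\frac4{27}$, this gives
\begin{equation}
\frac{t'^{\,n}}{1-t}-4^{-n}=t'^{\,n}\Big[\frac1{1-t}-(1-t)^n\Big]
\ge\frac{3\,t^n}{16\,t(1-t)^2}\ge\frac{81}{64}\,t^n\ge(S+2^{-n})\,t^n.
\end{equation}
Division by $1-2^{-n}$ and summation over $n\ge2$ prove \refeq{need}, and with it
\refeq{main}.

The coefficient of $1/m$ is thus $(E-1)/2=0.3033\ldots$, against $\frac14$ for the
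Gaussian cloner. Although both fidelities tend to $\frac12$, the ratio of their
margins over this value tends to $2(E-1)=1.213\ldots$. For comparison, the
numerical result of Ref.~\cite{CKNWW} corresponds to a ratio of about $1.10$ at
$m=2$.

For fixed $m$ and any weights, the finite sums (\ref{Z}) determine the optimum
with a guaranteed error:
\begin{equation}\label{rate}
Z_k^{1/k}\le\Lambda(\bw)\le\big[(k+1)Z_k\big]^{1/k}.
\end{equation}
Only the second inequality needs a proof. In the ideal case $M_j$ replaces the
$j$-th component of a vector by the sum of all components. Each denominator in
$(\cL^k1)(\bu)$ has the form $\bl\cdot\bu$, with
$\bl=(1,\dots,1)M_{j_k}\cdots M_{j_1}$. Multiplication of a row vector by $M_j$
adds its $j$-th entry to all the others, which raises the ratio of the largest to
the smallest entry by at most one. For $\bl$ this ratio is thus at most $k+1$.
Hence $\cL^k1\le(k+1)Z_k$ on $\cP$, and iteration gives \refeq{rate}.

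Up to transposition, these $M_j$ are the matrices of Arnoux and Rauzy \cite{AR}.
For $m=2$ they generate the Farey fractions, and for equal weights $Z_k$ is a partition function
of the kind studied by Knauf \cite{knauf}. The constant $0.6826$ of
Ref.~\cite{CKNWW} is thereby identified with the decay ratio of the mean inverse
denominator in successive generations of the Farey tree.

A single application of $H$ already gives a useful resource. For equal weights,
$H\ket{\bu_*}$ is the balanced superposition of the $m$ states (\ref{coh}) whose
labels are the permutations of $(m,1,\dots,1)/(2m-1)$. Its fidelity is $Z_3/Z_2$.
Grouping the terms of \refeq{Z} according to which indices coincide, we get
\begin{align}
Z_2&=\frac1{3m-2}+\frac{m-1}{4m-3}\,,\nonumber\\
Z_3&=\frac1m\left[\frac1{4m-3}+\frac{2(m-1)}{6m-5}+\frac{m-1}{7m-6}+\frac{(m-1)(m-2)}{8m-7}\right].
\end{align}
For $m=2$ two terms suffice to teleclone with fidelity $19/28>2/3$. For $m=3,4,5$
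these fractions give $0.6115\ldots$, $0.5812\ldots$ and $0.5639\ldots$, to be
compared with the Gaussian values $3/5$, $4/7$ and $5/9$.

\section{Optimization of the source location}\label{s:loc}
We now turn to the geometry of Ref.~\cite{FP}. The network is symmetric, all
channels have $\mu$ thermal photons, and the total transmissivity
$\gamma_T=\gamma_0\gamma_c=e^{-\tau_T}$ is fixed. The position of the source
selects $\gamma_0\in[\gamma_T,1]$, and $\gamma_0=\gamma_T$ places it at the
receiving station. Let $F^{\rm max}$ be the supremum of the common fidelity over
all positions and all resources. We write
\begin{equation}
\kappa(\gamma_0)=2+\frac\Delta2+\mu\Big(2-\gamma_0-\frac{\gamma_T}{\gamma_0}\Big)\,,\qquad
\kappa_T=\kappa(\gamma_T)\,,\qquad s=\sqrt{\frac{\gamma_T}m}\,,
\end{equation}
so that the network is above threshold when $\gamma_0>s$. For a source without
thermal background, the three optimized fidelities of Ref.~\cite{FP} take the form
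\begin{equation}
F^a=\frac1{\kappa_T-1/m}\,,\qquad F^b=\frac1{\kappa_T-\gamma_T}\,,\qquad
F^c=\frac1{\kappa(s)-s}\,.
\end{equation}
The first applies for $\tau_T<\ln m$, and the larger of the other two for longer
times.

{\em For $\tau_T\ge\ln m$ one has $F^{\rm max}=\max(F^b,F^c)$.} In this regime
$s\ge\gamma_T$, and we distinguish three ranges of positions.

(i) If $\gamma_T\le\gamma_0\le s$, Sec.~\ref{s:opt} gives
$1/F^{\rm opt}=\kappa(\gamma_0)-\gamma_0$. This function is concave, so its
minimum lies at an end point. The end points yield $F^b$ and $F^c$.

(ii) If $\gamma_0>s$ and $\gamma_c\ge s$, we use \refeq{simple} with
$\gamma_c/m=s^2/\gamma_0$. Since $x(\kappa-x)$ increases on $[0,1]$,
\begin{equation}
F^{\rm opt}\le\frac1\kappa+\frac{s^2}{\kappa\,\gamma_0(\kappa-\gamma_0)}
\le\frac1\kappa+\frac s{\kappa(\kappa-s)}=\frac1{\kappa-s}\,,
\end{equation}
where $\kappa=\kappa(\gamma_0)$. From $(\gamma_0-s)(\gamma_c-s)\ge0$ we have
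$\gamma_0+\gamma_c\le s+\gamma_T/s$. Hence $\kappa\ge\kappa(s)$ and
$F^{\rm opt}\le F^c$.

(iii) If $\gamma_0>s>\gamma_c$, \refeq{single} gives
$F^{\rm opt}\le1/(\kappa-\gamma_c)$. Exchanging $\gamma_0$ and $\gamma_c$ leaves
$\kappa$ unchanged and leads to a position of type (i), where this value is
attained. This completes the proof.

{\em For $\tau_T<\ln m$ one has $F^{\rm max}>F^a$, no Gaussian resource is
optimal, and
\begin{equation}\label{short}
\left|F^{\rm max}-\frac1{\kappa_T}\Big(1+\frac{S_T}m\Big)\right|\le\frac5{4m^2}\,,\qquad
S_T=\sum_{n=1}^\infty\frac{(\gamma_T/\kappa_T^2)^n}{1-(1-\gamma_T/\kappa_T)^n}\,.
\end{equation}}
Indeed, now $s<\gamma_T$, and every position is above threshold. The first two
claims follow from \refeq{simple} at $\gamma_c=1$ and from Sec.~\ref{ss:asym}. By
\refeq{law}, the third follows if $(1+S/m)/\kappa$ is largest at
$\gamma_0=\gamma_T$. At that position both $\gamma_0$ and $\kappa$ are smallest,
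because $\gamma_0+\gamma_c\le1+\gamma_T$. The $n$-th term of $S/\kappa$ is
$(\gamma_T/\kappa^2)^n$ divided by
\begin{equation}
\kappa\Big[1-\Big(1-\frac{\gamma_0}\kappa\Big)^n\Big]
=\gamma_0\sum_{i=0}^{n-1}\Big(1-\frac{\gamma_0}\kappa\Big)^i.
\end{equation}
The left side shows that this quantity increases with $\gamma_0$, and the right
side that it does not decrease with $\kappa$. Every term is thus largest at
$\gamma_0=\gamma_T$, as required. The two regimes are compared in
Tab.~\ref{t:sum}.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\tau_T$ & Ref.~\cite{FP} & $F^{\rm max}$ (all resources) & resource & $\tau_0$\\
\hline\hline
$\tau_T<\ln m$ & $F^a$ &
$\dfrac1{\kappa_T}\Big(1+\dfrac{S_T}m\Big)+O(m^{-2})$, larger than $F^a$ &
$H^k\ket{\bu_*}$, $k\to\infty$ & $\tau_T$\\
\hline
$\tau_T\ge\ln m$ & $\max(F^b,F^c)$ & $\max(F^b,F^c)$ &
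$\rmSU(m,1)$ coherent & $\tau_T$ or $\frac12(\tau_T+\ln m)$\\
\hline
\end{tabular}
\end{center}
\caption{Symmetric telecloning optimized over the resource and the position of
the source. The second row is exact, with $F^c$ reached at infinite energy. In
the first row the remainder is at most $5/(4m^2)$, and the position is proved
optimal only up to twice this amount in fidelity.\label{t:sum}}
\end{table}

For pure losses, $\mu=\Delta=0$, the fidelity $F^a=m/(2m-1)$ is the same for all
$\tau_T<\ln m$. By contrast, \refeq{short} gives
\begin{equation}
F^{\rm max}=\frac12+\frac1m\left[\frac14+\frac{\gamma_T}{8(4-\gamma_T)}
+\frac12\sum_{n=3}^\infty\frac{(\gamma_T/4)^n}{1-(1-\gamma_T/2)^n}\right]+O(m^{-2})\,,
\end{equation}
where the bracket grows strictly with $\gamma_T$, from $\frac14$ to $(E-1)/2$.
The plateau found in Ref.~\cite{FP} is therefore a feature of Gaussian resources.
The true optimum lies above it for all $\tau_T<\ln m$ and coincides with it at
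$\tau_T=\ln m$.

\section{Conclusions}\label{s:concl}
We have optimized the telecloning of coherent states over all entangled
resources. Coherent states of $\rmSU(m,1)$ are optimal when
$\gamma_0\sum_j\gamma_j^{-1}\le1$. Beyond this threshold the optimum is approached
by explicit finite superpositions of them, and the whole trade-off is given by
Eqs.~(\ref{Z}) and (\ref{sol}). Without noise these equations characterize
optimal $1\to m$ cloning for every $m$, and they fix the leading quantum margin at
$(E-1)/(2m)$. When the source can be moved, the Gaussian fidelities of
Ref.~\cite{FP} cannot be improved by any resource for $\tau_T\ge\ln m$, and they are
strictly improved for all shorter times.

Three questions are left open. Above threshold we have obtained the optimum at
finite $m$ as a limit with two-sided bounds, and we do not know whether it has an
elementary expression. For $\tau_T<\ln m$ we have shown that the receiving station
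is the best position only up to terms of order $m^{-2}$. Finally, in a noisy
network our upper bounds do not cover protocols with other measurements, or with
local decoding after the channels.

\begin{thebibliography}{99}
\bibitem{murao} M. Murao, D. Jonathan, M. B. Plenio, and V. Vedral, Phys. Rev. A {\bf 59}, 156 (1999).
\bibitem{BK} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. {\bf 80}, 869 (1998).
\bibitem{vLB} P. van Loock and S. L. Braunstein, Phys. Rev. Lett. {\bf 87}, 247901 (2001).
\bibitem{koike} S. Koike {\em et al.}, Phys. Rev. Lett. {\bf 96}, 060504 (2006).
\bibitem{CI} N. J. Cerf and S. Iblisdir, Phys. Rev. A {\bf 62}, 040301 (2000).
\bibitem{FP} A. Ferraro and M. G. A. Paris, Phys. Rev. A {\bf 72}, 032312 (2005); arXiv:quant-ph/0505208.
\bibitem{FC} J. Fiur\'a\v{s}ek and N. J. Cerf, Phys. Rev. A {\bf 75}, 052335 (2007); arXiv:quant-ph/0610205.
\bibitem{welsch} A. V. Chizhov, L. Kn\"oll, and D.-G. Welsch, Phys. Rev. A {\bf 65}, 022310 (2002).
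\bibitem{CKNWW} N. J. Cerf, O. Kr\"uger, P. Navez, R. F. Werner, and M. M. Wolf, Phys. Rev. Lett. {\bf 95}, 070501 (2005); arXiv:quant-ph/0410058.
\bibitem{DKW} R. Demkowicz-Dobrza\'nski, M. Ku\'s, and K. W\'odkiewicz, {\em Cloning of spin-coherent states}, arXiv:quant-ph/0307061.
\bibitem{hammerer} K. Hammerer, M. M. Wolf, E. S. Polzik, and J. I. Cirac, Phys. Rev. Lett. {\bf 94}, 150503 (2005).
\bibitem{das} S. Das, R. Gupta, H. S. Dhar, and A. Sen(De), {\em Nonclassical resource for continuous variable telecloning with non-Gaussian advantage}, arXiv:2312.13586.
\bibitem{heras} Y. Herasymenko, J. Lin, P. Verduyn Lunel, and D. Grinko, {\em Approximate cloning of structured pure states}, arXiv:2610.06723.
\bibitem{marian} P. Marian and T. A. Marian, Phys. Rev. A {\bf 74}, 042306 (2006).
\bibitem{CX} G. Chiribella and J. Xie, Phys. Rev. Lett. {\bf 110}, 213602 (2013).
\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Sec.~XIII.12.
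\bibitem{erdos} P. Erd\H{o}s, J. Indian Math. Soc. {\bf 12}, 63 (1948).
\bibitem{AR} P. Arnoux and G. Rauzy, Bull. Soc. Math. France {\bf 119}, 199 (1991).
\bibitem{knauf} A. Knauf, Commun. Math. Phys. {\bf 153}, 77 (1993).
\end{thebibliography}
\end{document}
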